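\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\begin{center}
{\bf Charged biexcitons in a strongly screened two-dimensional\\
semiconductor are bound for every mass ratio}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We replace the two-body criterion of A. Thilagam (cond-mat/9804051) for a bound charged biexciton by a theorem on the full few-body Hamiltonian, with the Pauli principle and the Rytova--Keldysh dielectric function included. Once the screening length $r_*$ exceeds a fixed multiple of the exciton Bohr radius, charged biexcitons of both signs are bound for every mass ratio. This holds for spin-$1/2$ and even for fully polarized carriers. More generally, beyond a multiple that depends only on the number of carriers, a charged complex is bound if and only if its net charge is $\pm1$. The number of bound states of the spin-$1/2$ charged biexciton grows like $\ln r_*$, and we determine it up to a bounded remainder. The required screening length is not evaluated, and the unscreened interaction is not covered.
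\end{abstract}

\bigskip

Thilagam \cite{thil} described the two-dimensional charged biexciton as a two-body system, a biexciton and one extra carrier. Varga \cite{varga} objected that it is a five-body system containing three identical fermions. His variational calculation with the $1/r$ interaction found the positive complex $X_3^+$ bound only for $\sigma=m_e/m_h\lesssim0.2$, and found no bound $X_3^-$ of zero angular momentum. The Reply \cite{reply} argued that such a calculation omits the dielectric function of the solid. Within the two-body model it derived a sufficient condition $\gamma_\pm>2.23$, where $\gamma_\pm$ is built from effective masses and dielectric constants, and it predicted at least one bound state of either sign at small $\sigma$. The prediction relies on the fact that weak attraction always binds in two dimensions. That fact does not settle the matter, because the Pauli principle acts as a short-range repulsion.

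The dielectric function now used for a thin layer is that of Rytova and Keldysh \cite{rk}, $\bar\epsilon\,(1+r_*p)$ at wave number $p$. Variational calculations with it predict five-body states for particular parameters \cite{kidd}. Diffusion Monte Carlo calculations \cite{most} find the charged biexciton bound when its carriers are distinguished by spin or valley, and find the doubly charged complexes examined to be unbound. For the transition-metal dichalcogenides, these authors conclude that all carriers of a bound complex must be distinguishable, and that the charged biexciton is the largest free complex.

The work closest to ours concerns three particles with a purely logarithmic interaction. Ganchev, Drummond, Aleiner and Fal'ko \cite{gan} observed that a charge then attracts an exciton through an inverse-square polarization potential, which produces infinitely many shallow levels. Nishida \cite{nish} obtained such levels in the Born--Oppenheimer approximation. We take this mechanism from them. We prove, without an adiabatic approximation, that it overcomes the Pauli principle for any number of carriers, at finite $r_*$ and uniformly in $\sigma$ (Theorem 1). We then count the levels of the charged biexciton (Theorem 2). The localization method follows Ruskai and Sigal \cite{rs}, and the decay estimate follows Agmon \cite{agmon}.

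\bigskip

Consider $n$ carriers at $x_i\in\mathbb R^2$, with charges $q_i=\pm1$ and masses $m_i\in\{m_e,m_h\}$, where $0<\sigma<\infty$. Each carrier has a fixed, arbitrary spin and valley label. The wavefunction is antisymmetric in carriers of the same charge and label. The net charge is $Q$, and $k=(n-|Q|)/2$ is the number of electron--hole pairs.

Let $a_B=\bar\epsilon\hbar^2/\mu e^2$, with $\mu$ the reduced mass of the exciton. We measure masses in $\mu$, lengths in $(a_Br_*)^{1/2}$ and energies in $e^2/\bar\epsilon r_*$. Then $1/m_e+1/m_h=1$. With $\Lambda=(r_*/a_B)^{1/2}\ge1$ and $r_{ij}=|x_i-x_j|$, the Hamiltonian is
\begin{equation}
H=T+\sum_{i<j}q_iq_jw(r_{ij}),\qquad
w(r)=\int_0^\infty\frac{e^{-rv/\Lambda}\,dv}{(1+v^2)^{1/2}} .
\end{equation}
Here $T=\sum p_i^2/2m_i$ acts on translation-invariant functions, and $w=\frac\pi2[{\bf H}_0-Y_0](r/\Lambda)$ is the Rytova--Keldysh potential.

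Let $E$ be the bottom of the spectrum, with $E=0$ for one carrier. A {\it split} $a=(A,B)$ divides the carriers into two nonempty fragments, whose quantities carry the subscripts $A$ and $B$. By the HVZ theorem with permutation symmetry \cite{reed}, the continuum begins at
\[
\Sigma=\min_a\,(E_A+E_B).
\]
In particular $E\le E_A+E_B$ for every split. A bound state is an eigenstate with energy below $\Sigma$. Unless stated otherwise, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $n$. They do not depend on $\sigma$, $\Lambda$ or the labels.

An integration by parts gives
$f(r):=-rw'(r)=\int_0^\infty e^{-rv/\Lambda}(1+v^2)^{-3/2}dv$. Hence
\begin{equation}
c\min(1,\tfrac\Lambda r)\le f\le\min(1,\tfrac\Lambda r),\qquad
1-f\le\tfrac r\Lambda,\qquad
|rf'|\le\min(\tfrac r\Lambda,\tfrac\Lambda r).
\label{f}
\end{equation}
Since $w(r)=\int_r^\infty f(s)\,ds/s$ and $\nabla^2w=-f'/r$, we also have
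\begin{equation}
w\ge cf,\qquad |w-\ln_+(\Lambda/r)|\le1,\qquad
|\nabla^2w|\le r^{-2}\min(\tfrac r\Lambda,\tfrac\Lambda r).
\label{w}
\end{equation}
All second derivatives of $w$ are $O(r^{-2})$.

\bigskip

We first estimate the cost of separating charge. Let $R=\max r_{ij}$. Let $d$ be the least length such that the configuration contains $k$ disjoint electron--hole pairs of size at most $d$. For $s>0$, link two carriers if $r_{ij}<s$, and call the connected components $s$-groups. If their charges are $Q_1,Q_2,\dots$, put
\[
\nu(s)=\tfrac12\Big(\sum_lQ_l^2-|Q|\Big),\qquad G=\int_1^\Lambda\nu(s)\frac{ds}s .
\]
The number $\nu$ is a nonnegative integer. It vanishes only if every $Q_l$ equals $0$ or ${\rm sgn}\,Q$.

\begin{lemma}
We have
\begin{equation}
H\ge\tfrac12T+G-k\ln\Lambda-C,\qquad |E+k\ln\Lambda|\le C.
\label{conf}
\end{equation}
Moreover:

{\rm(i)} $G\ge\ln\min(d/n,\Lambda)$;

{\rm(ii)} $G\ge\ln\min(s_0,\Lambda)$ if a split with $Q_AQ_B<0$ has ${\rm dist}(A,B)\ge s_0$;

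{\rm(iii)} $G\ge\ln(\Lambda/s_0)$ if $|Q|\ge2$ and $s_0\ge\max(R,1)$.
\end{lemma}

\begin{proof}
By (\ref{w}),
\[
w(r_{ij})=\ln_+(1/r_{ij})+\int_1^\Lambda{\bf1}(r_{ij}<s)\frac{ds}s+O(1).
\]
Carriers in one $s$-group are less than $ns$ apart. We may therefore replace the condition $r_{ij}<s$ by membership of the same $s$-group, with an error of at most $\ln n$. The sum of $q_iq_j$ over such pairs is $\frac12(\sum Q_l^2-n)=\nu(s)-k$, so the integrals add up to $G-k\ln\Lambda$. We drop the repulsive terms $\ln_+(1/r_{ij})$. The attractive ones are bounded below by $-T/2-C$, because each electron--hole pair has reduced mass $1$. This proves the operator bound.

A fixed trial function shows that the exciton energy is at most $-\ln\Lambda+C$. Splitting off $k$ excitons gives $E\le-k\ln\Lambda+C$.

If $\nu(s)=0$, the $k$ pairs can be chosen inside the $s$-groups, so $d\le ns$. This gives (i). In (ii) there are groups of both signs for $s<s_0$, and in (iii) there is a single group for $s>s_0$. In both cases $\nu(s)\ge1$.
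\end{proof}

For a split $a$, let $I$ be the interaction between the fragments, and put $h=H_A-E_A+H_B-E_B\ge0$. The interaction $I$ need not be small at separations below $\Lambda$. The next lemma uses (\ref{conf}) to control it.

\begin{lemma}
For $0<\varepsilon<1$ there is $L_0(n,\varepsilon)$ with the following property. For $L,\Lambda\ge L_0$ there is a partition $1=J_0^2+\sum_{\rho,a}J_{\rho a}^2$, where $\rho=L,2L,4L,\dots$, such that
\begin{equation}
H\ge J_0(H-\varepsilon)J_0+\sum_{\rho,a}J_{\rho a}K_{\rho a}J_{\rho a},
\label{loc}
\end{equation}
\[
K_{\rho a}=
\begin{cases}
E_A+E_B+\frac12h+(c\,Q_AQ_B-\varepsilon)f(\rho),&Q_AQ_B\ge0,\\[2pt]
-k\ln\Lambda+1/\varepsilon,&Q_AQ_B<0.
\end{cases}
\]
The function $J_0$ is permutation symmetric and supported in $R\le2L$. Each $J_{\rho a}$ is symmetric within $A$ and within $B$, and is supported in $\rho\le R\le4\rho$.
\end{lemma}

\begin{proof}
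Every configuration has a split with ${\rm dist}(A,B)\ge R/n$. Normalize the functions $({\rm dist}(A,B)/R-1/2n)_+$ so that their squares add up to one, and combine them with a smooth dyadic partition in $R$. On the support of $J_{\rho a}$, all distances between $A$ and $B$ then lie in $[\rho/2n,4\rho]$.

The IMS formula \cite{cfks} reads $H=\sum_JJHJ-\sum_{J,i}|\nabla_iJ|^2/2m_i$. Since $m_i\ge1$, the error term is at most $CR^{-2}{\bf1}(R\ge L)$. By (\ref{f}), $\rho^2f(\rho)\ge cL_0^2$. For large $L_0$ the error is therefore below $\varepsilon$ everywhere, and below $\varepsilon f(\rho)/2$ on the support of $J_{\rho a}$.

If $Q_AQ_B<0$, the claim follows from (\ref{conf}) and Lemma 1(ii).

If $Q_AQ_B\ge0$, choose in each fragment the pairs that define $d_A$ and $d_B$. The unpaired carriers give $Q_AQ_B$ repulsive terms of $I$, each at least $w(4\rho)$. The other terms combine into differences, which we estimate by the mean value theorem. Thus
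\[
I\ge f(\rho)\,[\,c\,Q_AQ_B-C(d_A+d_B)/\rho\,].
\]
We have $H\ge E_A+E_B+h+I$. For $0<\eta\le\frac12$, (\ref{conf}) gives
\[
\tfrac12h\ge\eta f(\rho)h\ge\eta f(\rho)(G_A+G_B-C).
\]
If $d_A\le\eta\rho$, then $\eta G_A-Cd_A/\rho\ge-C\eta$. If $\eta\rho<d_A\le4\rho$, the same expression is positive for large $L_0$, by Lemma 1(i). The same holds for $B$. The total loss is at most $C\eta f(\rho)$. We fix $\eta$ with $C\eta\le\varepsilon/2$, and then fix $L_0$.
\end{proof}

We next show that a bound fragment has bounded size and, if neutral, a dipole moment with substantial fluctuations. For an eigenfunction $\Phi$ with eigenvalue $E'$ and a real bounded Lipschitz function $F$, integration by parts gives
\begin{equation}
\la F\Phi,(H-E')F\Phi\ra=\sum_i\frac1{2m_i}\|(\nabla_iF)\Phi\|^2 .
\label{gs}
\end{equation}

\begin{lemma}
Let $\Sigma-E\ge\delta$, where $0<\delta\le1$. Let $\Phi$ be a normalized eigenfunction with eigenvalue $E'\le E+\delta/4$. For large $\Lambda$ we have $\|e^{cR}\Phi\|\le C$. If $Q=0$, the dipole moment $D=\sum q_ix_i$ satisfies
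\begin{equation}
\|D\Phi\|^2\ge1-C/\Lambda .
\label{dip}
\end{equation}
The constants and the lower limit on $\Lambda$ depend only on $n$ and $\delta$.
\end{lemma}

\begin{proof}
For small $\varepsilon$, (\ref{loc}) gives $H-E'\ge\delta/2-{\bf1}(R\le2L)$. Use (\ref{gs}) with $F=\exp(\beta\min(R,R_1))$ and $\beta^2=\delta/2n$. The result is $\frac\delta4\|F\Phi\|^2\le e^{4\beta L}$, and we let $R_1\to\infty$.

If $Q=0$, then $\sum_{i<j}q_iq_j=-k$ and $\sum1/m_i=k$. The virial theorem and (\ref{f}) give
\[
2\la T\ra=-\sum_{i<j}q_iq_j\la f(r_{ij})\ra=k+O(1/\Lambda).
\]
Put $P=\sum q_ip_i/m_i$. Each Cartesian component satisfies $i[P_l,D_l]=k$, so $k\le\|P\Phi\|\,\|D\Phi\|$. The Schwarz inequality gives $\|P\Phi\|^2\le2k\la T\ra$, and (\ref{dip}) follows.
\end{proof}

The relative motion of two fragments will be governed by an inverse-square potential cut off at $\Lambda$. We need a uniform version of the logarithmic counting law of Kirsch and Simon \cite{ks}. Put
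\[
\omega(r)=r^{-1/2}+\min(\tfrac r\Lambda,\tfrac\Lambda r),\qquad
S(\gamma)=\frac1\pi\sum_{\ell\in\mathbb Z}(\gamma-\ell^2)_+^{1/2}.
\]

\begin{lemma}
Let $1\le L\le\Lambda$, $\Delta\ge0$ and $0\le\gamma\le C_0$. On $r=|y|>L$, with a Dirichlet condition, the form
\[
\int\Big[|\nabla u|^2+\Big(\Delta-\frac{\gamma f^2}{r^2}\pm\frac{C_0\omega}{r^2}\Big)|u|^2\Big]d^2y
\]
has $S(\gamma)\ln_+\min(\Lambda,\Delta^{-1/2})+O(1)$ negative eigenvalues. The term $\ell$ of $S$ counts those of angular momentum $\ell$. The remainder is bounded in terms of $C_0$ and $L$.
\end{lemma}

\begin{proof}
By (\ref{f}), $f^2={\bf1}(r<\Lambda)+O(\omega)$. In the variable $t=\ln r$, angular momentum $\ell$ gives a one-dimensional form with potential
\[
V=\ell^2+\Delta e^{2t}-\gamma{\bf1}(t<\ln\Lambda)+O(e^{-t/2}+e^{-|t-\ln\Lambda|}).
\]
Only boundedly many $\ell$ contribute. Each added Dirichlet point changes the count by at most one. Bargmann's bound \cite{reed} states that the count on a Dirichlet interval with endpoint $t_0$ is at most $\int|t-t_0|V_-\,dt$.

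Let $t_1=\max\{\ln L,\ln\min(\Lambda,\Delta^{-1/2})\}$. For $t>t_1$ we have $V_-\le Ce^{-(t-t_1)/2}$, so this region contributes $O(1)$. On $[\ln L,t_1]$ we have $V=\ell^2-\gamma+\tilde V$ with $|\tilde V|\le Ce^{-\zeta/2}$, where $\zeta$ is the distance to the nearer end.

Put $\kappa=(\gamma-\ell^2)_+^{1/2}$. Consider the two end pieces on which $e^{-\zeta/2}\ge\kappa$; they may meet at the midpoint. There $V_-\le Ce^{-\zeta/2}$, so they contribute $O(1)$. Their length times $\kappa$ is also $O(1)$. On the middle piece, if there is one, $\int|\tilde V|\le C\kappa$. The Pr\"ufer angle of a zero-energy solution obeys $\vartheta'=\kappa-(\tilde V/\kappa)\sin^2\vartheta$. Sturm's oscillation theorem now gives the total $\kappa t_1/\pi+O(1)$.
\end{proof}

\bigskip

Now consider a split with $Q_A=\pm1$ and $Q_B=0$. Let $y$ run from the centre of mass of $A$ to that of $B$. Put $r=|y|$ and $b=R_A+R_B$, and let $M$ be the reduced mass of the fragments. Then
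\[
H=E_A+E_B+h+p_y^2/2M+I .
\]
If $1/x$ is the mass of a carrier in $A$, an electron--hole pair in $B$ has mass $1/[x(1-x)]$. Hence $1/M\le x+x(1-x)\le1$, that is, $M\ge1$.

Call the set $r\ge16$, $b\le\sqrt r$ the {\it region} of the split. There every distance between the fragments exceeds every distance inside them, so the regions of different splits are disjoint. Suppose a function is supported in one region and is antisymmetric within the fragments. Full antisymmetrization then adds copies with disjoint supports, and multiplies the squared norm and the energy by the same factor. The Pauli principle thus costs nothing for such functions.

Let $D$ be the dipole moment of $B$. In the region, Taylor's formula and $Q_B=0$ give
\begin{equation}
I=I_1+O(b^2/r^2),\qquad I_1=-Q_Af(r)\frac{D\cdot y}{r^2},\qquad
\bar I=O(b^2\omega/r^2),
\label{exp}
\end{equation}
where $\bar I$ is the mean of $I$ over the direction of $y$. To see the last estimate, note that each term of $\bar I$ is a mean of $w$ over a circle of radius at most $b$ about $y$. Such a mean differs from $w(r)$ by at most $b^2\sup|\nabla^2w|/4$, with the supremum over the enclosed disc. The terms $w(r)$ cancel, and (\ref{w}) applies.

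Below, $\chi$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We can now derive the criterion.

\begin{theorem}
For every $n$ there are constants $\Lambda_n$, $C_n$ and $\delta_n\in(0,1]$ such that, if
\begin{equation}
r_*/a_B\ge\Lambda_n^2,
\label{crit}
\end{equation}
the following holds for every mass ratio and every choice of labels.

{\rm(a)} A complex of $n\ge3$ carriers with $|Q|=1$ has $\Sigma-E\ge\delta_n$. It has at least $(\pi\sqrt k)^{-1}\ln\Lambda-C_n$ bound states.

{\rm(b)} A complex of $n$ carriers with $|Q|\ge2$ has no eigenvalue at or below $\Sigma$.
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
We use induction on $n$. Let $\delta$ be the least of the constants $\delta_{n'}$ already obtained, with $\delta=1$ when $n=3$.

Splitting off one exciton gives $\Sigma\le-k\ln\Lambda+C$. A split with $Q_AQ_B<0$ has $k_A+k_B\le k-1$, so by (\ref{conf}) it cannot attain $\Sigma$ for large $\Lambda$. Hence $\Sigma=E_A+E_B$ for a split with $Q_A=\pm1$ and $Q_B=0$.

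By induction, $A$ is a single carrier or has $\Sigma_A-E_A\ge\delta$. We claim that $\Sigma_B-E_B\ge\delta$ as well. Splitting $B$ into charged parts costs at least $\ln\Lambda-C$. For neutral parts $B_1,B_2$, the induction hypothesis for $A\cup B_1$ gives
\[
E_A+E_{B_1}+E_{B_2}\ge E_{A\cup B_1}+\delta+E_{B_2}\ge\Sigma+\delta=E_A+E_B+\delta .
\]
This proves the claim. Both fragments therefore have normalized ground states. By Lemma 3, their product $\Phi=\Phi_A\Phi_B$ satisfies $\|e^{cb}\Phi\|\le C$.

We use a polarized trial function of Kirkwood's type \cite{kirk},
\[
\psi=u(r)F\Phi,\qquad F=Z(r)\,\chi(b/\sqrt r)\,(1-\tau I_1),\qquad
\tau=\|D\Phi_B\|^2/k_B .
\]
Here $u$ is real and radial, and vanishes below a large fixed radius. Let $[\,\cdot\,]$ denote the average over the internal coordinates, with weight $|\Phi|^2$, and over the direction of $y$. We fix $Z>0$ by $[F^2]=1$.

The cutoff changes these averages only by $O(e^{-c\sqrt r})$. We have $[I_1]=0$ and $[I_1^2]=\tau k_Bf^2/2r^2$. It follows that $Z=1+O(r^{-2})$ and $[|\nabla_yF|^2]=O(r^{-4})$. Taking the gradients $\nabla_i$ at fixed $y$ and using (\ref{exp}), we find
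\begin{align*}
\sum_i\frac{[|\nabla_iF|^2]}{2m_i}&=\frac{\tau^2k_Bf^2}{2r^2}+O(r^{-3}),\\
[IF^2]&=-2\tau[I_1^2]+O(\omega/r^2)=-\frac{\tau^2k_Bf^2}{r^2}+O(\omega/r^2).
\end{align*}
The cross term in the relative kinetic energy vanishes, because $[F\partial_rF]=0$. By (\ref{dip}), $\tau^2k_B\ge1/k-C/\Lambda$, and $f^2/\Lambda\le\omega$. With (\ref{gs}) and $M\ge1$ we obtain
\begin{equation}
\la\psi,(H-\Sigma)\psi\ra\le\frac12\int\Big\{u'^2+\Big(C\omega-\frac{f^2}k\Big)\frac{u^2}{r^2}\Big\}d^2y,
\qquad\|\psi\|^2=\int u^2d^2y .
\label{trial}
\end{equation}
The function $\psi$ is supported in the region of the split, so it may be antisymmetrized at no cost. The term $\ell=0$ of Lemma 4 gives the stated number of bound states.

For the binding energy, take $u=\sin(\ln(r/r_1)/(2\sqrt k))$ between $r_1$ and $r_2=r_1e^{2\pi\sqrt k}$, and $u=0$ elsewhere. Then $\int u'^2=(4k)^{-1}\int u^2/r^2$. Fix $r_1$, and then take $\Lambda$, so large that $C\omega-f^2/k\le-3/(4k)$ on this annulus. Then (\ref{trial}) gives $\Sigma-E\ge1/(4kr_2^2)$.
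\end{proof}

\begin{proof}[Proof of {\rm(b)}]
For any charged complex, let $\Sigma^*$ be the least total energy of $|Q|$ separate clusters, each of charge ${\rm sgn}\,Q$, that together contain all its carriers. By (\ref{conf}), $\Sigma^*=-k\ln\Lambda+O(1)$. If $|Q|=1$ then $\Sigma^*=E$, and if $|Q|\ge2$ then $E\le\Sigma\le\Sigma^*$.

We show by induction on $n$ that, for $|Q|\ge2$, $\la\psi,(H-\Sigma^*)\psi\ra>0$ for all $\psi\ne0$. This proves (b) and gives $E=\Sigma^*$. Use (\ref{loc}) with $\varepsilon$ small and $L=L_0$, and take $\Lambda$ large. There are four kinds of terms.

On the support of $J_0$, (\ref{conf}) and Lemma 1(iii) give $H-\varepsilon-\Sigma^*\ge\ln(\Lambda/2L)-C>0$.

If $Q_AQ_B<0$, then $K_{\rho a}-\Sigma^*\ge1/\varepsilon-C>0$.

If $Q_AQ_B>0$, induction gives $E_A+E_B=\Sigma_A^*+\Sigma_B^*\ge\Sigma^*$. Hence $K_{\rho a}-\Sigma^*\ge(c-\varepsilon)f(\rho)>0$.

If $Q_B=0$, induction gives $E_A=\sum_lE_{A_l}$ for some singly charged clusters $A_l$. By (a), $E_{A_1}+E_B\ge E_{A_1\cup B}+c$. Hence $K_{\rho a}-\Sigma^*\ge c-\varepsilon>0$.

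Every term is strictly positive, as required.
\end{proof}

\bigskip

For the charged biexciton, the two-body picture can be made exact up to a bounded number of states. We treat $X_3^-$ with spin-$1/2$ carriers; $X_3^+$ follows by interchanging $m_e$ and $m_h$. Give the electrons the labels $\uparrow\uparrow\downarrow$ and the holes the labels $\uparrow\downarrow$. Every multiplet of electron spin and hole spin has exactly one member in this sector. Let $N$ be its number of bound states. From now on $\sigma$ is fixed, and constants may depend on it.

\begin{lemma}
Consider a complex with $|Q|\le1$, no two carriers of the same charge and label, and $\Sigma-E\ge\delta$ for a fixed $\delta\in(0,1]$. Its ground state $\Phi$ is unique, positive and rotation invariant. For large $\Lambda$, the rest of the spectrum lies above $E+\lambda_0$, where $\lambda_0>0$ is independent of $\Lambda$.
\end{lemma}

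\begin{proof}
The first statement follows from the Perron--Frobenius theorem \cite{reed}. Let $\Phi'\perp\Phi$ be a real normalized eigenfunction with eigenvalue $E+\lambda$, where $\lambda\le\delta/4$. By Lemma 3 there is a fixed bounded convex set $\Omega=\{R\le R_0\}$ outside which both functions have norm at most $1/10$. Therefore $\int_\Omega|\Phi'-z\Phi|^2\ge\frac12$ for all real $z$.

On $2\Omega$ the potential minus $E$ equals $-\sum q_iq_j\ln r_{ij}+O(1)$, by (\ref{w}) and (\ref{conf}). It is thus bounded in each $L^p$ with $p<\infty$, uniformly in $\Lambda$. Harnack's inequality \cite{as} gives $\sup_\Omega\Phi\le C\inf_\Omega\Phi$. The ground state representation and Poincar\'e's inequality now give
\[
\lambda\ge c\int_\Omega\Phi^2|\nabla(\Phi'/\Phi)|^2\ge c'\inf_z\int_\Omega|\Phi'-z\Phi|^2\ge c'/2 .\qedhere
\]
\end{proof}

Two types of split have a neutral fragment and separate the two $\uparrow$ electrons. Type 1 is an electron and a biexciton, and type 2 is a trion and an exciton. Up to exchange of those electrons, there is $g_1=1$ split of type 1 and there are $g_2=2$ of type 2. The reduced masses are
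\[
M_1=\frac{2m_e(m_e+m_h)}{3m_e+2m_h},\qquad
M_2=\frac{(2m_e+m_h)(m_e+m_h)}{3m_e+2m_h}.
\]
Put $\Delta_a=E_A+E_B-\Sigma$. Call a split of type 1 or 2 {\it open} if $\Delta_a\le\delta_3/2$.

Lemma 5 applies to the exciton and, by Theorem 1, to the trion. It also applies to the biexciton when type 1 is open, because then
\[
E_{\rm biexciton}\le E_{\rm exciton}+E_{\rm trion}+\delta_3/2\le2E_{\rm exciton}-\delta_3/2 .
\]
A fragment containing both $\uparrow$ electrons has energy at least that of its counterpart with opposite spins. When Lemma 5 applies to that counterpart, the excess is at least $\lambda_0$. Hence every split that has a neutral fragment and is not open satisfies $\Delta_a\ge c$. In particular, some open type has $\Delta_a=0$.

For an open type, define
\[
\alpha_a=2\la D_1\Phi_B,(H_B-E_B)^{-1}D_1\Phi_B\ra,\qquad\gamma_a=M_a\alpha_a ,
\]
where $D_1$ is a Cartesian component of $D$. Thus $\alpha_a$ is the static polarizability of the neutral fragment. We have $D_1\Phi_B\perp\Phi_B$, so Lemmas 3 and 5 give $\alpha_a\le C$.

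\begin{theorem}
For every fixed mass ratio, as $\Lambda\to\infty$,
\begin{equation}
N=\sum_{{\rm open\ types}\ a}g_a\,S(\gamma_a)\,\ln\min(\Lambda,\Delta_a^{-1/2})+O(1).
\label{count}
\end{equation}
\end{theorem}

\begin{proof}
For an open split put $\Phi=\Phi_A\Phi_B$ and $\varphi_y=-h^{-1}I_1\Phi$. In this proof, norms and inner products of such vectors refer to the internal coordinates at fixed $y$. We have $\|\varphi_y\|=O(1/r)$ and $\|\nabla_y\varphi_y\|=O(r^{-2})$. Rotation invariance gives
\[
W(r):=\la I_1\Phi,h^{-1}I_1\Phi\ra=\alpha_af^2/2r^2 .
\]
It also allows us to replace $I$ by $\bar I$ in expectations in $\Phi$ with any weight depending on $b$ and $r$. We bound $N$ from both sides using the forms
\begin{equation}
\int\Big\{\frac{|\nabla u|^2}{2M_a}+\Big(\Delta_a-W\pm\frac{C\omega}{r^2}\Big)|u|^2\Big\}d^2y
\label{eff}
\end{equation}
outside a fixed disc. By Lemma 4, each of them has $S(\gamma_a)\ln\min(\Lambda,\Delta_a^{-1/2})+O(1)$ negative eigenvalues.

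For the lower bound put $\Psi_y=\chi(b/\sqrt r)(\Phi+\varphi_y)$. Since $h(\Phi+\varphi_y)=-I_1\Phi$, integration by parts and Lemma 3 give
\begin{align*}
\la\Psi_y,h\Psi_y\ra&=-\la\chi^2(\Phi+\varphi_y),I_1\Phi\ra
+\sum_i\frac{\|(\nabla_i\chi)(\Phi+\varphi_y)\|^2}{2m_i}\\
&=W+O(r^{-3}).
\end{align*}
In the region of the split $|I|\le Cr^{-1/2}$, so (\ref{exp}) gives $\la\Psi_y,I\Psi_y\ra=-2W+O(\omega/r^2)$. Also $\|\Psi_y\|^2=1+O(r^{-2})$ and $\|\nabla_y\Psi_y\|=O(r^{-2})$. The real unit vector $\Psi_y/\|\Psi_y\|$ is orthogonal to its $y$-derivatives. Hence the form of $H-\Sigma$ on $u(y)\Psi_y/\|\Psi_y\|$ is at most (\ref{eff}) with the plus sign. Inequivalent splits give antisymmetrized functions with disjoint supports, so their counts add.

For the upper bound take $L_1$ large. For each open split put
$\theta_a=\frac\pi2\chi(b/\sqrt r)\chi(L_1/r)$. These functions have disjoint supports. The squares of the functions $\sin\theta_a$ and $j=\cos\sum_a\theta_a$ therefore add up to one. The IMS error $Y$ of this partition is supported in the regions of the open splits, at $r\ge L_1$. There
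\[
Y\le Cr^{-1}{\bf1}(b\ge\sqrt r/2)+Cr^{-2}{\bf1}(r\le2L_1)\le C/L_1 .
\]

Consider first the piece $\psi\sin\theta_a$. Write it as $u(y)\Phi+\psi^\perp$, where $\psi^\perp$ lies in the range of $\Pi=1-|\Phi\ra\la\Phi|$. The relative kinetic energy has no cross term, and we drop that of $\psi^\perp$. Put $U=(I-Y){\bf1}(b\le\sqrt r)$. Since $|U|\le Cr^{-1/2}$ and $h\ge\lambda_0\Pi$, we have $\Pi(h+U)\Pi\ge(1-Cr^{-1/2})h$. For large $L_1$, completing the square in $\psi^\perp$ leaves for $u$ a potential of at least
\[
\Delta_a+\la\Phi,U\Phi\ra-(1+Cr^{-1/2})\la\Pi U\Phi,h^{-1}\Pi U\Phi\ra .
\]
For fixed $L_1$, (\ref{exp}) and Lemma 3 give $\la\Phi,U\Phi\ra=O(\omega/r^2)$ and $\|(U-I_1)\Phi\|=O(r^{-2})$. The contribution of this piece is thus at least (\ref{eff}) with the minus sign. For antisymmetric $\psi$, equivalent splits give the same $u$ up to sign.

To the remaining piece $j\psi$ we apply (\ref{loc}), with $L\ge4L_1$. Let $a$ be open. Where $jJ_{\rho a}\ne0$ we have $r+b\ge R\ge L$, and either $r<2L_1$ or $b>\sqrt r/2$. Hence $b\ge\sqrt L/4$ there. For large $L$, Lemma 3 shows that at most half of the weight of $\Phi$ lies in this set. Thus $h\ge\lambda_0/2$ on functions supported in it, and $K_{\rho a}-\Sigma\ge\lambda_0/4-\varepsilon$. For all other splits, $K_{\rho a}-\Sigma$ is at least $c-\varepsilon$ or $1/\varepsilon-C$.

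Choose $\varepsilon$, then $L_1$, then $L$, so that these bounds exceed the error $C/L_1$. Only the term with $J_0j\psi$ can then be negative. By (\ref{conf}) it is bounded below by the Dirichlet form of $T/2-C$ on $R\le2L$. That form has a finite number of negative eigenvalues, independent of $\Lambda$. So $H-\Sigma\ge0$ on a subspace whose codimension is at most the right side of (\ref{count}).
\end{proof}

\bigskip

When the two thresholds stay a fixed distance apart, only the lower one contributes to the growth of $N$. Equation (\ref{count}) then becomes
\[
N=\frac{g_a}{2\pi}\sum_{\ell\in\mathbb Z}(\gamma_a-\ell^2)_+^{1/2}\,\ln\frac{r_*}{a_B}+O(1).
\]
The parameter $\gamma_a=M_a\alpha_a$ takes the place of the semi-empirical $\gamma_\pm$ of \cite{reply}, and it is determined by the Hamiltonian. For a given type it is larger for $X_3^+$ than for $X_3^-$ when the holes are heavier, in agreement with the ordering proposed there. It has no critical value to exceed, since $S(\gamma)>0$ for every $\gamma>0$.

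We have not evaluated $\Lambda_n$, and we do not claim that a particular material satisfies (\ref{crit}). Varga's results concern $r_*=0$ and are not contradicted. With strong enough screening, however, the restriction to small $\sigma$ in \cite{reply} can be dropped, and both $X_3^+$ and $X_3^-$ are bound for every mass ratio. Nor does the rule of \cite{most}, that the carriers must be distinguishable, extend to this regime: singly charged complexes of any prescribed size are bound even when all their electrons, and all their holes, are identical.

\end{document}
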